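# Multiple Poisson–Dirichlet diffusions for all mutation rates, with optimal rates of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Ruggiero obtained the multiple Poisson–Dirichlet diffusion as a limit of Wright–Fisher diffusions with $H$ marks and $K$ types per mark. They assumed that every mutation parameter is at least 1 and left the remaining case open. We prove the limit theorem, the martingale characterization and a skew-product representation for all positive parameters, and we find the necessary and sufficient condition on the initial laws. We also show that the Wasserstein rate of convergence on path space is of exact order $1/K$, and we find the best constant at fixed times.

## 1. Introduction

### Setting

Fix $H\ge1$ and $\theta_1,\dots,\theta_H>0$, with sum $\theta$, minimum $\theta_{\min}$ and maximum $\theta_{\max}$. Write $|x|$ for the sum of the coordinates of $x$, $\|x\|$ for its $\ell^1$ norm, and $\Delta_n$ for the probability simplex in $\mathbb R^n$. For a nonnegative vector $a$, let WF$(a)$ be the Wright–Fisher diffusion with generator
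$$\mathcal G_a=\tfrac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\tfrac12\sum_i(a_i-|a|x_i)\partial_i .$$

For $K\ge2$, let $Z^K$ be this diffusion with types $(h,i)$, $h\le H$, $i\le K$, and parameters $a_{h,i}=\theta_h/K$. The index $h$ is the *mark*. Put $W_h^K=|Z_h^K|$ and $R^K=\rho(Z^K)$, where $\rho$ ranks the coordinates decreasingly within each mark and appends zeros.

Let $\overline\nabla=\{x_1\ge x_2\ge\dots\ge0:|x|\le1\}$, and define
$$\overline{\mathbb K}=\{z\in\overline\nabla^H:|z|\le1\},\qquad \mathbb K=\{z\in\overline{\mathbb K}:|z|=1\},$$
$$\Omega=\{(w,z)\in\Delta_H\times\overline{\mathbb K}:|z_h|\le w_h\text{ for all }h\}.$$
The spaces $\overline{\mathbb K}$ and $\Omega$ are compact in the product topology. On $\mathbb K$ that topology is induced by the complete metric $\|\cdot\|$. We embed $\mathbb K$ in $\Omega$ by setting $w_h=|z_h|$.

The space $\Omega$ is taken from Strahov [S]. So is the multiple Poisson–Dirichlet law $\mathrm{PD}(\theta_1,\dots,\theta_H)$. It is the law of $(w_hx_h)_h$ for independent $w\sim\mathrm{Dir}(\theta_1,\dots,\theta_H)$ and $x_h\sim\mathrm{PD}(\theta_h)$.

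### Previous results

For $H=1$, Ethier and Kurtz [EK] proved that $R^K$ converges to a Feller diffusion on $\overline\nabla$, reversible for $\mathrm{PD}(\theta)$.

For $H\ge2$, the best result is that of Costantini and Ruggiero [CR]. They assume that:

* $\theta_h\ge1$ for every $h$;
* the limiting initial mark masses are positive;
* either the initial laws satisfy an independence condition, or their limit is carried by $\mathbb K$.

They prove that $R^K$ converges in law to the process
$$Z_h(t)=W_h(t)\,X_h\Big(\int_0^t\frac{ds}{W_h(s)}\Big),\tag{1}$$
where $W$ is WF$(\theta_1,\dots,\theta_H)$ and the $X_h$ are Ethier–Kurtz diffusions, all independent given their initial states. They characterize $Z$ by a martingale problem for an operator $\mathbb B$, and they show that $\mathrm{PD}(\theta_1,\dots,\theta_H)$ is stationary.

They leave the case $\theta_h<1$ open. In that case $W_h$ hits zero and (1) breaks down.

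On rates, an $O(1/K)$ error for each fixed polynomial test function is implicit in [EK]. Gan and Ross [GR] bound Poisson–Dirichlet approximations of stationary laws using smooth test functions. I know of no earlier rate on path space, even for $H=1$.

### New results

On $\Omega$ put $p_{h,1}=w_h$ and $p_{h,m}=\sum_i z_{h,i}^m$ for $m\ge2$. Let $\Lambda$ be the ring of formal polynomials in these variables, graded by $\deg p_{h,m}=m$. With $\partial_{h,m}=\partial/\partial p_{h,m}$, define
$$\mathcal D_h=\tfrac12\sum_{m,n\ge1}mn\,p_{h,m+n-1}\partial_{h,m}\partial_{h,n}+\tfrac12\sum_{m\ge2}m(m-1)p_{h,m-1}\partial_{h,m}+\tfrac{\theta_h}2\partial_{h,1},$$
$$\mathcal E=\sum_{h,m}m\,p_{h,m}\partial_{h,m},\qquad \mathcal L=\sum_h\mathcal D_h-\tfrac12\mathcal E(\mathcal E-1+\theta).\tag{2}$$

**Theorem 1 (limit theorem).** Let $\theta_1,\dots,\theta_H>0$ be arbitrary.

(a) The martingale problem for $(\mathcal L,\Lambda)$ on $\Omega$ is well posed. Its solution $(W,Z)$ is a Feller diffusion, and almost surely $Z(t)\in\mathbb K$ for all $t>0$.

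(b) $R^K$ converges in law in $C([0,\infty),\overline{\mathbb K})$ if and only if $(W^K(0),R^K(0))$ converges in law in $\Omega$. In that case $(W^K,R^K)\Rightarrow(W,Z)$.

(c) Started in $\mathbb K$, the process $Z$ is the unique solution of the martingale problem for $\mathbb B$, extended to $\mathbb K$ as in Section 3.

(d) $\mathrm{PD}(\theta_1,\dots,\theta_H)$ is the unique stationary law, and it is reversible.

To replace (1), allow $K=\infty$ and write $(W^\infty,Z^\infty)=(W,Z)$. The $h$-th *fibre diffusion* is WF$(\theta_h/K,\dots,\theta_h/K)$ on $F=\Delta_K$ if $K<\infty$. If $K=\infty$, it is the Ethier–Kurtz diffusion with parameter $\theta_h$ on $F=\overline\nabla$.

Write any initial state as $(w,(w_hx_h)_h)$ with $x_h\in F$. Take the following independent processes:

* $W$, a WF$(\theta_1,\dots,\theta_H)$ started at $w$;
* fibre diffusions $X_{h,0}$ started at $x_h$;
* two-sided stationary fibre diffusions $X_{h,r}$, one for each $h$ and each rational $r>0$.

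Enumerate the nonnegative rationals, beginning with 0. If $W_h(t)>0$, let $r$ be the first rational in the component of $\{s\ge0:W_h(s)>0\}$ containing $t$, and set
$$\xi_h(t)=X_{h,r}\Big(\int_r^t\frac{ds}{W_h(s)}\Big).$$
If $W_h(t)=0$, set $\xi_h(t)=x_h$.

**Theorem 2 (skew product).** For all $\theta_h>0$ and $K\le\infty$, the process $(W,(W_h\xi_h)_h)$ is continuous and has the law of $(W^K,Z^K)$.

When no $W_h$ vanishes, this is (1).

For processes in $\mathbb K$, define the Wasserstein distance
$$\mathsf d_{[s,t]}(X,X')=\inf E\sup_{s\le u\le t}\|X(u)-X'(u)\|,$$
where the infimum is over couplings. Put $\mathsf d_t=\mathsf d_{[t,t]}$.

**Theorem 3 (rates).** Start $Z^K$ and $Z$ at the same $z\in\mathbb K$, with $z_{h,i}=0$ for $i>K$. The constants $C$ below do not depend on $K$ or $z$.

(a) For every $t\ge0$,
$$\frac{\theta_{\min}(1-e^{-(1+\theta)t})}{(1+\theta)K}\le\mathsf d_t(R^K,Z)\le\frac{\theta_{\max}\log4}{K}.$$
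For each $H$ and $K$, $\log4$ is the smallest constant valid for all parameters and times.

(b) For $0<t_0<T$, we have $\mathsf d_{[t_0,T]}(R^K,Z)\le C/K$. If $z$ has $n$ nonzero coordinates, then also $\mathsf d_{[0,T]}(R^K,Z)\le Cn^C/K$. By (a), the order $1/K$ is exact in both bounds.

(c) $\mathsf d_{[0,T]}(R^K,Z)\le C(1+T)(\log K)^2/K$, with $C$ also independent of $T$.

Unequal starting points are covered by Lemma 4, which we show also holds for $Z$. I do not know whether the logarithms in (c) are necessary.

**Sources of ideas.** The polynomial argument in Section 3 follows [EK]. Attaching stationary processes to excursions is a known device for spherical skew products; see [GMW]. Lumping is used to build Wasserstein–Cauchy sequences for a different model in [FMW]. The summation over scales in Section 5 is in the spirit of dyadic Wasserstein bounds such as [FG].

## 2. Finite-dimensional couplings

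We use four standard facts.

**(F1)** Summing the coordinates of WF$(a)$ over the classes of a partition gives a Wright–Fisher diffusion with the summed parameters. We call this *lumping*.

**(F2)** [EG] At time $t>0$, the law of WF$(a)$ started at $x$ is a mixture of the laws $\mathrm{Dir}(a+\mathbf n)$. Given $|\mathbf n|$, the vector $\mathbf n$ is multinomial with probabilities $x$. The number $|\mathbf n|$ is the state at time $t$ of the pure death process started at infinity with rates $j(j-1+|a|)/2$.

The mean holding times above level $m\ge1$ sum to at most $2/m$. Chernoff's bound therefore gives $P(|\mathbf n|>m)\le2e^{-mt/4}$.

**(F3)** Let $G_b$ denote a gamma variable of shape $b$ and scale 1. Independent variables $G_{b_i}$ divided by their sum have law $\mathrm{Dir}((b_i)_i)$, independently of the sum. Also, $G_b$ is the sum of the points of a Poisson process with intensity $be^{-x}dx/x$. These points, normalized and ranked, have law $\mathrm{PD}(b)$, independently of the sum.

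**(F4)** Ranking is a contraction for $\|\cdot\|$.

**Lemma 4.** Two copies of $R^K$ started at distance $\delta$ satisfy
$$\mathsf d_t\le\delta e^{-\theta t/2},\qquad \mathsf d_{[0,T]}\le\delta\log(2e/\delta).$$

*Proof.* Run a Wright–Fisher diffusion on pairs of types, started from a maximal coupling of the two initial vectors. Give it the original parameters on the diagonal and zero parameters elsewhere. By (F1), both marginals are copies of $Z^K$.

Their distance is at most twice the off-diagonal mass $\eta_t$. The process $e^{\theta t/2}\eta_t$ is a martingale started at $\delta/2$, which gives the first bound. For the second, integrate $P(\sup\eta\ge u)\le\min(1,\delta/(2u))$ over $u\in[0,1]$. ∎

**Lemma 5.** Let $b>0$ and $\ell=\log(1+1/b)$. For every initial state,
$$E\int_0^T\sum_{h,i}\frac{Z^K_{h,i}(t)}{Z^K_{h,i}(t)+b}\,dt\le2\ell+T(1+\theta\ell).$$

*Proof.* Let $\phi(0)=0$ and $\phi'(u)=2\log(1+u/b)$. On the simplex, $0\le\sum_c\phi(x_c)\le2\ell$ and
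$$\mathcal G_a\sum_c\phi(x_c)\ge\sum_c\frac{x_c(1-x_c)}{x_c+b}-\theta\ell\ge\sum_c\frac{x_c}{x_c+b}-1-\theta\ell .$$
Apply Dynkin's formula. ∎

**Proposition 6.** Start $Z^K$ and $Z^L$ at the same $z$, supported on $i\le\min(K,L)$. Then
$$\mathsf d_t(R^K,R^L)\le\theta_{\max}\log4\,\Big(\frac1K+\frac1L\Big),$$
$$\mathsf d_{[0,T]}(R^K,R^L)\le C(1+T)\Big(\frac{\log^2K}K+\frac{\log^2L}L\Big).$$

*Proof.* Let $U$ be a Wright–Fisher diffusion with two kinds of types:

* old types $(h,i)$, $i\le\min(K,L)$, with parameter 0 and initial mass $z_{h,i}$;
* new types $(h,i,j)$, $i\le K$, $j\le L$, with parameter $\theta_h/(KL)$ and initial mass 0.

Lumping $(h,i)$ with all $(h,i,\cdot)$ gives $Z^K$. Lumping $(h,j)$ with all $(h,\cdot,j)$ gives $Z^L$. By symmetry it suffices to compare $R^K$ with $\rho(U)$.

Let $c$ range over the $HK$ classes of the first lumping. Each class contains at most one old type and has total parameter $a_c\le\theta_{\max}/K$. Put
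$$m_c=\sum_{i\in c}x_i,\qquad D(x)=\sum_c\Big(m_c-\max_{i\in c}x_i\Big).$$
Moving the mass of each class onto its largest coordinate changes $x$ by $2D(x)$ in norm. So (F4) gives
$$\|R^K-\rho(U)\|\le2D(U).\tag{3}$$

*Fixed times.* The function $\min(x,y)$ is subadditive in each nonnegative argument, and Frullani's integral gives
$$\int_0^\infty\!\!\int_0^\infty\min(x,y)\frac{e^{-x-y}}{xy}\,dx\,dy=2\int_0^\infty\frac{e^{-y}-e^{-2y}}y\,dy=\log4.\tag{4}$$
Use the Poisson representation in (F3) and the identity $E\min(G_1,y)=1-e^{-y}$. For independent gamma variables and integer $n$, we get
$$E\min(G_b,G'_{b'})\le bb'\log4,\qquad E\min(G_n,G'_b)\le nb\log2.\tag{5}$$

Apply (F2) to $U(t)$ and condition on $\mathbf n$, which charges only old types. Let $n_c$ be its total in class $c$. The function $D$ is homogeneous of degree one. It is at most the sum of $\min(x_i,x_j)$ over unordered pairs in a common class. By (F3) and (5),
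$$E[D(U(t))\mid\mathbf n]\le\frac{\log2}{|\mathbf n|+\theta}\sum_ca_c(n_c+a_c)\le\frac{\theta_{\max}\log2}K .$$
With (3), this proves the first bound.

*Paths.* Put $b=1/(HK^2)$ and
$$Q_c=m_c^2-\sum_{i\in c}x_i^2,\qquad \psi_c=\frac{Q_c}{m_c+b},\qquad \Psi=\sum_c\psi_c\in[0,1].$$
For $m_c>0$ we have $m_c-\max_{i\in c}x_i\le Q_c/m_c\le\psi_c+b$. Hence $D\le\Psi+1/K$.

Differentiation gives, for $i\in c$,
$$\partial_i\psi_c\le\frac{2m_c}{m_c+b},\qquad \frac12\sum_{i\in c}x_i\partial_i^2\psi_c=-\frac{2Q_c}{(m_c+b)^2}+\frac{m_cQ_c}{(m_c+b)^3}\le0.$$
The map $r\mapsto\psi_c(rx)$ is nondecreasing and convex. So $\sum x_i\partial_i\psi_c\ge0$ and $\sum x_ix_j\partial_i\partial_j\psi_c\ge0$. The generator of $U$ applied to $\Psi$ is therefore at most $\sum_ca_cm_c/(m_c+b)$.

Since $\Psi(U(0))=0$, optional stopping and Lemma 5 give
$$u\,P\Big(\sup_{t\le T}\Psi(U(t))\ge u\Big)\le B:=\frac{\theta_{\max}}K\big(2\ell+T(1+\theta\ell)\big).$$
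Thus $E\sup_{t\le T}\Psi(U(t))\le1/K+B\log K$. Since $\ell=O(\log K)$, the second bound follows from (3). ∎

## 3. Proofs of Theorem 1 and of Theorem 3(a), (c)

**Well-posedness and convergence.** The functions $p_{h,m}$ are continuous on $\Omega$ and separate points. So $\Lambda$ gives a dense subalgebra of $C(\Omega)$.

The operator $\mathcal L$ preserves the finite-dimensional space of polynomials of degree at most $n$. Solving a linear ODE in that space shows that every solution $\omega_t$ of the martingale problem satisfies
$$E[f(\omega_{s+t})\mid\mathcal F_s]=(e^{t\mathcal L}f)(\omega_s),\qquad f\in\Lambda.\tag{6}$$
This gives uniqueness and the Markov property.

With $\mathcal E=\sum x_i\partial_i$, we can write
$$\mathcal G_a=\tfrac12\sum_i(x_i\partial_i^2+a_i\partial_i)-\tfrac12\mathcal E(\mathcal E-1+|a|).\tag{7}$$
By the chain rule, $(W^K,R^K)$ solves the martingale problem for
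$$\mathcal L^K=\mathcal L+\frac1{2K}\sum_h\theta_h\sum_{m\ge2}m\,p_{h,m-1}\partial_{h,m}.$$
Each $p_{h,m}(W^K,R^K)$ is a continuous semimartingale whose drift and diffusion coefficients are bounded uniformly in $K$. These coordinates embed $\Omega$ as a compact subset of $[0,1]^{\mathbb N}$. Hence the processes are tight in $C([0,\infty),\Omega)$.

Since $\mathcal L^Kf\to\mathcal Lf$ uniformly, every limit point solves the martingale problem for $\mathcal L$. Every $(w,z)\in\Omega$ is a limit of initial states: take
$$z^K_{h,i}=z_{h,i}+\frac1K\Big(w_h-\sum_{j\le K}z_{h,j}\Big).$$
This proves existence and the "if" part of (b). The Feller property follows from (6) and density.

The process $W$ is WF$(\theta_1,\dots,\theta_H)$, so (F2) gives
$$P(W_h(t)>0\text{ for all }h)=1\quad\text{for each }t>0.\tag{8}$$

**The process lives in $\mathbb K$.** Suppose first that $z\in\mathbb K$ is finitely supported. By Proposition 6, the laws of $R^K$ are Cauchy for the complete metric $\mathsf d_{[0,T]}$ on laws on $C([0,T],\mathbb K)$. Their limit must be the law of $Z$. Letting $L\to\infty$ in Proposition 6 proves Theorem 3(c) and the upper bound in Theorem 3(a). Lemma 4 also passes to the limit.

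Approximate a general $z\in\mathbb K$ by finitely supported states. The corresponding laws of $Z$ are Cauchy by Lemma 4, and the Feller property identifies their limit. Thus $Z$ stays in $\mathbb K$ when started there, and Lemma 4 holds for $Z$ on all of $\mathbb K$.

Now start anywhere in $\Omega$. For $i>n$ we have $R^K_{h,i}\le1/n$, and $u\le2bu/(u+b)$ whenever $u\le b$. Lemma 5 with $b=1/n$ gives
$$E\int_0^T\Big(1-\sum_h\sum_{i\le n}R^K_{h,i}(t)\Big)dt\le\frac{C(1+T)\log(1+n)}n .$$
Let $K\to\infty$ and then $n\to\infty$. We obtain $P(Z(t)\in\mathbb K)=1$ for almost every $t$. The Markov property at a sequence of such times decreasing to 0 completes (a).

**Necessity in (b).** By (a), $W_h(0)=\lim_{t\downarrow0}|Z_h(t)|$. So the law of $Z$ determines the law of $(W(0),Z(0))$. If $R^K$ converges in law, all subsequential limits of the initial laws on the compact space $\Omega$ therefore coincide.

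**Part (c).** By [CR, Theorem 3.7], the domain of $\mathbb B$ consists of the functions $f=\prod_hw_h^{k_h}\Phi_h$. Here $\Phi_h$ is a monomial in $p_{h,2},p_{h,3},\dots$ of degree $d_h$. The integer $k_h$ satisfies $k_h\ge1-d_h$ if $d_h>0$, and $k_h\ge0$ if $d_h=0$. Where all $w_h>0$, their formula for $\mathbb Bf$ is the differential expression $\mathcal Lf$, by the chain rule.

Extend $f$ to $\mathbb K$ by continuity. Extend $\mathbb Bf$ by continuity if $f\in\Lambda$, and by zero otherwise. By (8), the latter choice does not matter. The domain contains all monomials of $\Lambda$, so uniqueness follows from (a).

To see that $Z$ is a solution, replace each negative power $w_h^{k_h}$ by $(w_h+\epsilon)^{k_h}$, and call the result $f_\epsilon$. By Itô's formula, $f_\epsilon(Z(t))-\int_0^t\mathcal Lf_\epsilon(Z(s))\,ds$ is a martingale. Since $p_{h,m}\le w_h^m$, each modified factor satisfies
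$$\big|\mathcal D_h[(w_h+\epsilon)^{k_h}\Phi_h]\big|\le C(w_h+\epsilon)^{k_h+d_h-1}\le C.$$
The factor itself and its images under $\mathcal E$ and $\mathcal E^2$ are bounded in the same way. Let $\epsilon\to0$, using (8) and bounded convergence.

**Part (d).** $Z^K$ is reversible for $\mathrm{Dir}(a)$. By (F3) and Kingman's limit theorem [K], the ranked version of this law converges to $\mathrm{PD}(\theta_1,\dots,\theta_H)$. Stationarity and reversibility pass to the limit by (b). Every stationary law is carried by $\mathbb K$, by (a). Lemma 4 then gives uniqueness and convergence to equilibrium. ∎

**The lower bound in Theorem 3(a).** The function $p=\sum_hp_{h,2}$ is 1-Lipschitz on $\mathbb K$, because $p(x)-p(y)=\sum_c(x_c-y_c)(x_c+y_c-1)$. Also
$$\mathcal Lp=1-(1+\theta)p,\qquad \mathcal L^Kp\ge1+\theta_{\min}/K-(1+\theta)p.$$
Integrating gives the stated lower bound for $Ep(R^K(t))-Ep(Z(t))$.

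**Optimality of $\log 4$.** Take all $\theta_h=\vartheta$ and let $t\to\infty$. The function $\sum_h(z_{h,1}-\sum_{i\ge2}z_{h,i})$ is 1-Lipschitz. Its two stationary means are $1-2u_K$ and $1-2u_\infty$. Here $u_K$ and $u_\infty$ are the expected masses outside the largest coordinate under $\mathrm{Dir}(\vartheta/K,\dots,\vartheta/K)$ and $\mathrm{PD}(\vartheta)$.

By (F3) and (5), $u_K\le\vartheta(1-1/K)\log2$. Put $I(x)=\int_x^\infty e^{-y}dy/y$, so that $\int_0^\infty I^2=\log4$ by (4). By (F3) and dominated convergence, as $\vartheta\to0$,
$$u_\infty=\frac1\vartheta\int_0^\infty\big(\vartheta I-1+e^{-\vartheta I}\big)\,dx=\vartheta(\log2+o(1)).$$
Hence $2(u_\infty-u_K)\ge\vartheta(K^{-1}\log4+o(1))$. ∎

## 4. Proof of Theorem 2

If $K=\infty$, we use the polynomials $\Lambda$. If $K<\infty$, we use polynomials in the $z_{h,i}$, with $w_h=|z_h|$ and
$$\mathcal D_h=\tfrac12\sum_i\Big(z_{h,i}\frac{\partial^2}{\partial z_{h,i}^2}+\frac{\theta_h}K\frac{\partial}{\partial z_{h,i}}\Big).$$
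By (7), the generator has the form (2) in both cases. Call it $\mathcal L$, and call its semigroup $P_t$.

Let $S_t^h$ be the $h$-th fibre semigroup and $\pi_h$ its stationary law. Put $S^h_\infty f=\pi_h(f)$. Define $A_h(s,t)=\int_s^tdu/W_h(u)$ if $W_h>0$ on $[s,t]$, and $A_h(s,t)=\infty$ otherwise.

**Step 1: harmonic polynomials.** If $q$ is homogeneous of degree $n$ in the variables of mark $h$, then
$$\mathcal D_h(w_h^kq)=w_h^k\mathcal D_hq+\tfrac12k(k-1+2n+\theta_h)w_h^{k-1}q.\tag{9}$$
Call $q$ *harmonic* if $\mathcal D_hq=0$. As for spherical harmonics, every homogeneous $f$ is a sum of terms $w_h^kq$ with $q$ harmonic. Indeed, by induction on the degree, $\mathcal D_hf$ is such a sum. The last coefficient in (9) is positive for $k\ge1$, so $\mathcal D_hf=\mathcal D_h\tilde f$ for another such sum $\tilde f$. Then $f-\tilde f$ is harmonic.

Let $q_h$ be harmonic of degree $n_h$. Let $\bar q_h$ be its restriction to the fibre $w_h=1$, and put $\lambda_h=n_h(n_h-1+\theta_h)/2$. Formula (2) with a single mark gives
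$$S^h_t\bar q_h=e^{-\lambda_ht}\bar q_h.\tag{10}$$
If $n_h\ge1$, then $\lambda_h>0$ and hence $\pi_h(\bar q_h)=0$. So (10) also holds for $t=\infty$, with the factor read as 1 when $n_h=0$.

**Step 2: the transition function.** Put $q=\prod_hq_h$, $w^n=\prod_hw_h^{n_h}$ and $v(w)=\sum_{h:n_h\ge1}\lambda_h/w_h$. For a polynomial $g(w)$, (9) gives $\mathcal L(gq)=(\mathcal Mg)q$. The operator $\mathcal M$ acts on polynomials in $w$ and does not raise degrees. Checking on monomials gives
$$w^n\mathcal Mg=(\mathcal G_{(\theta_1,\dots,\theta_H)}-v)(w^ng)\quad\text{on }\{w^n>0\}.$$

Thus $u(t,w)=w^ne^{t\mathcal M}g(w)$ is smooth and satisfies $\partial_tu=(\mathcal G_{(\theta_1,\dots,\theta_H)}-v)u$ on $\{w^n>0\}$. It is $O(w^n)$, locally uniformly in $t$.

Apply Itô's formula to $u(t-s,W(s))\exp(-\int_0^sv(W))$, stopped when $W^n\le\epsilon$. Paths stopped by time $t$ contribute $O(\epsilon)$. Letting $\epsilon\to0$ gives
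$$u(t,w)=E_w\Big[g(W(t))\,W(t)^n\prod_he^{-\lambda_hA_h(0,t)}\Big].\tag{11}$$
If $w^n=0$, both sides vanish.

Put $\sigma(w,x)=(w,(w_hx_h)_h)$ and
$$\hat P_tf(w,x)=E_w\int f(W(t),y)\prod_hS^h_{A_h(0,t)}(x_h,dy_h).$$
We have $P_t(gq)=(e^{t\mathcal M}g)q$ and $q\circ\sigma=w^n\prod_h\bar q_h(x_h)$. So (10) and (11) give
$$\hat P_t(f\circ\sigma)=(P_tf)\circ\sigma\tag{12}$$
for $f=gq$. By Step 1 and density, (12) holds for every continuous $f$.

**Step 3: paths.** Fix $0=t_0<t_1<\dots<t_k$. By (8), almost surely $W_h(t_j)>0$ for all $h$ and all $j\ge1$.

Given $W$, the sequences $(\xi_h(t_j))_j$ are independent Markov chains with kernels $S^h_{A_h(t_{j-1},t_j)}$. Within one component of $\{W_h>0\}$, this is the Markov property of the fibre diffusion. At the first $t_j$ in a new component, $\xi_h(t_j)$ has law $\pi_h$ and is independent of the earlier values.

Since $W$ is Markov, $(W,\xi)(t_j)$ is a Markov chain with kernels $\hat P_{t_j-t_{j-1}}$. By (12), $\sigma(W,\xi)$ has the required finite-dimensional laws.

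Finally, $W_h\xi_h$ is continuous where $W_h>0$. It is also continuous at the zeros of $W_h$, because $\|W_h\xi_h\|\le W_h$. ∎

## 5. Proof of Theorem 3(b)

We compare $K$ with $2K$ by observing only masses larger than $\epsilon$. The two observations are within Hellinger distance $O(\epsilon^{-3/5}/K)$. Each determines its ranked path up to an error $O(\epsilon^{2/3})$. Since $2/3>3/5$, these bounds can be summed over dyadic $\epsilon$.

### 5.1 Reduction

It suffices to prove the bounds with $R^{2K}$ in place of $Z$, and then to sum over $K,2K,4K,\dots$. All distances are at most 2, so we may assume $K\ge2\theta_{\max}$. Let $L\in\{K,2K\}$, and put $a_c=\theta_h/L\le1/2$ for a type $c=(h,i)$.

For the bound on $[t_0,T]$, apply (F2) at time $t_0$, condition on $\mathbf n$, and shift time. The law of $\mathbf n$ is the same for both values of $L$. The moments of $|\mathbf n|$ are finite and do not depend on $z$. It is therefore enough to prove
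$$\mathsf d_{[0,T]}(R^K,R^{2K})\le C_n/K\tag{13}$$
in two cases.

* **Case A.** $Z^L(0)=z$ has $n$ nonzero coordinates. We call these types *old*.
* **Case B.** $Z^L(0)\sim\mathrm{Dir}(a+\mathbf n)$ with $n=|\mathbf n|$. We call the types with $n_c>0$ *old*.

Throughout, $C_n$ denotes a bound $C(1+n)^C$, with $C$ independent of $K$, $\epsilon$, $z$ and $\mathbf n$.

Take independent nonnegative diffusions
$$dY_c=\tfrac12a_c\,ds+\sqrt{Y_c}\,dB_c .$$
Thus $2\sqrt{Y_c}$ is a Bessel process of index $a_c-1$. In Case A let $Y(0)=z$ and $s_0=0$. In Case B let $Y_c(0)\sim G_{a_c+n_c}$ and $s_0=2$. Started from zero, $Y_c$ has the law of $\frac s2G_{a_c}$ after time $s$. So in both cases we may start the types that are not old from zero at time $-s_0$.

Let $M=|Y|$ and $A(s)=\int_0^sdu/M(u)$, and let $\tau$ be the inverse of $A$. The standard time change [WY, P] states that, given $Y(0)$, the process $Y(\tau_t)/M(\tau_t)$ is WF$(a)$. Moreover,
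$$M(\tau_t)=M(0)e^{\beta_t+(\theta-1)t/2},\qquad \tau_t=\int_0^tM(\tau_u)\,du,\tag{14}$$
for a standard Brownian motion $\beta$. We realize $Z^L$ in this way.

For $K^{-2}\le\epsilon\le1/2$, put $S=\epsilon^{-1/10}$ and
$$V_\epsilon=\big(\rho((Y(s)-\epsilon)^+)\big)_{0\le s\le S},$$
where the truncation is coordinatewise. Note that $V_{2\epsilon}$ is a function of $V_\epsilon$.

### 5.2 An entropy bound

**Lemma 7.** The relative entropy of the law of $V_\epsilon$ for $L=K$, with respect to its law for $L=2K$, is at most $C_n\epsilon^{-6/5}K^{-2}$.

*Proof.* Different marks are independent, so fix $h$ and write $a=\theta_h/L$.

**Cycles.** Let $j_{\nu,m}$ be the positive zeros of the Bessel function $J_\nu$. Let $e_m,e'_m$ be independent unit exponentials. A coordinate started at zero performs independent, identically distributed cycles, each with three independent pieces.

1. *The ascent to $\epsilon$.* Its duration has Laplace transform $\prod_m(1+8\epsilon\lambda/j_{a-1,m}^2)^{-1}$ [Ke]. So it has the law of $8\epsilon\sum_me_m/j_{a-1,m}^2$.

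2. *The path from then until the last visit to $\epsilon$ before reaching zero.* By Lamperti's time change, this is a fixed function of a Brownian motion with drift $-\mu=-(1-a)/2$, stopped at its last zero. By time inversion, that last zero has the law of $2G_{1/2}/\mu^2$. Given its value, the stopped path is a Brownian bridge.

3. *The descent to zero.* By Williams' time reversal [RY, VII.4 and XI.1], its duration is the ascent time for the index $1-a$. So it has the law of $8\epsilon\sum_me'_m/j_{1-a,m}^2$. The strong Markov property of the reversed process gives independence from the second piece.

We may construct $(Y_c-\epsilon)^+$ from these variables. Call the term $m=1$ of the ascent the *idle period*, and the rest of the cycle the *busy period*. The *record* of a busy period consists of its exponential summands and its stopped Brownian path. The record determines the length of the period and the path $(Y_c-\epsilon)^+$ during it, by a rule that does not involve $a$.

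**The idle rate.** An idle period is exponential with rate $r_a/\epsilon$, where $r_a=j_{a-1,1}^2/8$. We use Rayleigh's identity $\sum_mj_{\nu,m}^{-2}=1/(4\nu+4)$ and the interlacing bound $j_{a-1,m+1}>j_{0,m}$ [W, Ch. XV]. They give $\frac1{4a}-\frac14\le j_{a-1,1}^{-2}\le\frac1{4a}$, that is,
$$\frac a2\le r_a\le\frac a{2(1-a)}.\tag{15}$$

**The entropy of a record.** Watson's formula [W, §15.6] reads
$$\partial_\nu j=2j\int_0^\infty \mathrm K_0(2j\sinh t)e^{-2\nu t}dt,\qquad j=j_{\nu,m},$$
where $\mathrm K_0$ is the Macdonald function. For $\nu>-1$ and $j>2$, it gives
$$0<\partial_\nu j\le\int_0^\infty\mathrm K_0(u)e^{u/2}du<\infty.$$
Every zero occurring in a record satisfies $j_{\nu,m}>j_{0,\max(m-1,1)}>2$. So halving $a$ changes the logarithm of the $m$-th exponential scale by $O(1/(mK))$. It changes $\log\mu$ by $O(1/K)$.

Two gamma laws of shape $\alpha$ with scale ratio $e^x$ have relative entropy $\alpha(e^x-1-x)$. Summing over the components, the two laws of a record have relative entropy at most $C/K^2$.

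An old type with $Y_c(0)=y$ counts as busy from time $-s_0$ until its first zero. Its initial record has three parts:

* the value $y$;
* the Lamperti Brownian path until $Y_c$ reaches $\min(y,\epsilon)$;
* the variables of pieces 2 and 3 at the level $\min(y,\epsilon)$.

The first part has entropy zero in Case A. In Case B it has entropy $O(K^{-2})$, since $(\log\Gamma)''$ is bounded on $[1,\infty)$. The second part has entropy at most $C\log^+(y/\epsilon)/K^2$, by Girsanov's theorem. The third has entropy $O(K^{-2})$, as above. Together, the initial records contribute at most $C_n\log(1/\epsilon)/K^2$.

**Forgetting the labels.** Let $k(s)$ be the number of busy types. Consider the starting times of the non-initial busy periods in $(-s_0,S]$, with their records but without their type labels. They form a point process with independent records and intensity
$$\kappa_L(s)=(L-k(s-))\,r_{\theta_h/L}/\epsilon .$$
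Both $k$ and the $h$-th block of $V_\epsilon$ are functions of this point process and the initial records. These functions are the same for both values of $L$.

Under the law for $L=K$ we have $k\le K$, so (15) gives
$$\kappa_K\le\frac{\theta_h}\epsilon,\qquad \kappa_{2K}\ge\frac{\theta_h}{4\epsilon},\qquad |\kappa_K-\kappa_{2K}|\le\frac{C(1+k)}{K\epsilon}.$$
By the likelihood formula for marked point processes [J], the entropy of the point process, given the initial records, is on average at most
$$E\int_{-s_0}^S\Big(\kappa_K\log\frac{\kappa_K}{\kappa_{2K}}-\kappa_K+\kappa_{2K}+\frac{C\kappa_K}{K^2}\Big)ds\le\frac C{K^2\epsilon}\int_{-s_0}^SE(1+k(s))^2ds.\tag{16}$$
Here we used $x\log(x/y)-x+y\le(x-y)^2/y$.

It remains to bound $k$. Divided by $\epsilon$, a busy period is the sum of two terms. The first has mean at most 2. The second is the hitting time of zero from 1, which has the law of $2/G_{1-a}$. So a busy period exceeds $\epsilon u$ with probability at most $Cu^{a-1}$ for $u\ge1$. Consequently,
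$$Ek(s)\le n+C+C\int_1^{(S+2)/\epsilon}u^{a-1}du\le n+C\log(1/\epsilon).$$
The last step holds because $((S+2)/\epsilon)^a\le(3K^3)^{\theta_h/K}\le C$.

Since $k(s)$ is a sum of independent indicators, $Ek^2\le Ek+(Ek)^2$. Thus (16) is at most $C_n\epsilon^{-11/10}\log^2(1/\epsilon)K^{-2}$. Relative entropy cannot increase under a measurable map, so the lemma follows. ∎

### 5.3 Reconstructing the path

Write $\|X\|_p=(E|X|^p)^{1/p}$.

**Lemma 8.** There is a measurable map $\Gamma_\epsilon$ into $C([0,T],\mathbb K)$, the same for both values of $L$, such that
$$\Big\|\mathbf 1_{\{M(0)\ge1/2\}}\sup_{t\le T}\|\Gamma_\epsilon(V_\epsilon)(t)-R^L(t)\|\Big\|_2\le C_n\epsilon^{2/3}.$$

*Proof.* Write $X\prec\epsilon^\gamma$ if $\|X\mathbf 1_{\{M(0)\ge1/2\}}\|_p\le C_n\epsilon^{\gamma-\delta}$ for all $p\ge1$ and $\delta>0$. The constants may depend on $p$ and $\delta$. By Hölder's inequality, such bounds can be multiplied.

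Put $\bar\tau=\tau_{T+1}$. Suprema with no stated range are over $[0,\bar\tau]$. By (14), each of $\bar\tau$, $\sup M$ and $\sup M^{-1}$ has all its moments on $\{M(0)\ge1/2\}$ bounded by constants $C_n$.

**Step 1: regularity.** For $r>0$ and $a\le1$ we have $EG_a^r\le C_ra$. Treating the at most $n$ old types separately, we get
$$\sum_cEY_c(s)^r\le C_n(1+s)^r.$$

For $u\le1$, let $\zeta_c=|Y_c(s+u)-Y_c(s)|$. Given $Y_c(s)=y$, the branching property writes $Y_c(s+u)$ as $\frac u2G_{a_c}$ plus a variable with mean $y$ and variance $uy$. Hence
$$E\zeta_c\le\sqrt u\,E\sqrt{Y_c(s)}+a_cu/2.$$
For $p\ge2$, the Burkholder–Davis–Gundy (BDG) inequality gives $\sum_cE\zeta_c^p\le C_n(u(1+s))^{p/2}$.

Rosenthal's inequality for independent nonnegative variables states that $E(\sum X_c)^p\le C_p[(\sum EX_c)^p+\sum EX_c^p]$. It yields
$$\Big\|\sum_c\zeta_c\Big\|_p\le C_n\sqrt{u(1+s)},\qquad \Big\|\sum_cY_c(s)^r\Big\|_p\le C_n(1+s)^r.\tag{17}$$
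By Kolmogorov's criterion, for $\gamma<1/2$ the $\gamma$-Hölder constant of $Y$ in $\ell^1$ on $[0,m]$ has $p$-norm at most $C_nm^C$.

Put $N(s)=\sum_c\min(Y_c(s)/\epsilon,1)$. This is an $\epsilon^{-1}$-Lipschitz function of $Y(s)$, and $N\le\epsilon^{-r}\sum_cY_c^r$ for $0<r\le1$. Use (17) on a grid of mesh $\epsilon^3$, and the $\frac13$-Hölder bound between grid points. This gives
$$\Big\|\sup_{[0,m]}N\Big\|_p\le C_nm^C\epsilon^{-r-3/p}.$$
Split according to the integer part of $\bar\tau$ and apply Cauchy–Schwarz. Taking $r$ small and $p$ large, we obtain
$$\sup N\prec1,\qquad \sup_{s\ne s'}\frac{\|Y(s)-Y(s')\|}{|s-s'|^\gamma}\prec1\quad(\gamma<1/2),\tag{18}$$
where $s,s'\in[0,\bar\tau]$.

**Step 2: estimating the clock.** Fix a smooth $\psi$ with $\psi(u)=u^2$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Put
$$\Phi=\epsilon^2\sum_c\psi(Y_c/\epsilon),\qquad \Theta=\tfrac12\sum_cY_c\,\psi''(Y_c/\epsilon),\qquad \hat M=M-\Theta .$$
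Coordinates at most $\epsilon$ contribute nothing to $\hat M$. So $\hat M(s)$ is a function of $V_\epsilon(s)$.

Using $1/K\le\epsilon^{1/2}$ in the last bound below, we have
$$|\Theta|\le C\epsilon N,\qquad |\Phi|+\sum_cY_c|\partial_c\Phi|\le C\epsilon^2N,$$
$$\sum_cY_c(\partial_c\Phi)^2\le C\epsilon^3N,\qquad \sum_ca_c|\partial_c\Phi|\le C\epsilon^{3/2}N.$$
By Itô's formula, $\Phi/M^2$ has drift
$$\frac\Theta{M^2}+\frac{\sum_ca_c\partial_c\Phi}{2M^2}+\frac{(3-\theta)\Phi-2\sum_cY_c\partial_c\Phi}{M^3}.$$
Its quadratic variation grows at rate $\sum_cY_c(M^{-2}\partial_c\Phi-2M^{-3}\Phi)^2$. These bounds, (18) and the BDG inequality give
$$\sup_{s\le\bar\tau}\Big|\int_0^s\frac\Theta{M^2}\,du\Big|\prec\epsilon^{3/2}.\tag{19}$$

Let $\mathcal A$ be the event that $\bar\tau\le S$ and $|\Theta|\le M/2$ on $[0,\bar\tau]$. On $\mathcal A$,
$$\Big|\frac1{\hat M}-\frac1M-\frac\Theta{M^2}\Big|\le\frac{2\Theta^2}{M^3}.$$
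Put $\hat A(s)=\int_0^sdu/\hat M(u)$. Let $\eta=\sup|\hat A-A|$ on $\mathcal A$, and $\eta=0$ elsewhere. Then (19) gives $\eta\prec\epsilon^{3/2}$.

**Step 3: the map.** Suppose there is $s\le S$ with $\hat M>0$ on $[0,s]$ and $\hat A(s)>T$. Let $\hat\tau$ be the inverse of $\hat A$, and define
$$\Gamma_\epsilon(V_\epsilon)(t)=V_\epsilon(\hat\tau_t)/\|V_\epsilon(\hat\tau_t)\|.$$
If there is no such $s$, let $\Gamma_\epsilon(V_\epsilon)$ be a fixed constant path.

On $\mathcal A\cap\{\eta<1\}$ the first definition applies, with $s=\bar\tau$, and $|\hat\tau_t-\tau_t|\le\eta\sup M$. Also $\|V_\epsilon(s)-\rho(Y(s))\|=\epsilon N(s)$. On this event the error is therefore at most
$$2\sup M^{-1}\Big(\epsilon\sup N+\sup_{t\le T}\|Y(\hat\tau_t)-Y(\tau_t)\|\Big)\prec\epsilon^{3/4},$$
by (18).

By Markov's inequality with a high moment, the rest of $\{M(0)\ge1/2\}$ has probability at most $C_n\epsilon^2$. The error there is at most 2. ∎

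### 5.4 Summing over scales

Let $f$ be 1-Lipschitz on $C([0,T],\mathbb K)$. After subtracting a constant, $|f|\le2$. Put $\chi(m)=\min((2m-1)^+,1)$, $J=\lfloor2\log_2K\rfloor$ and $\epsilon_j=2^{-j}$. Define $\Xi_0=0$ and
$$\Xi=\chi(M(0))f(R^L),\qquad \Xi_j=\chi(\|V_{\epsilon_j}(0)\|)\,f(\Gamma_{\epsilon_j}(V_{\epsilon_j}))\quad(1\le j\le J).$$
All these variables vanish if $M(0)<1/2$. By Lemma 8 and (18), $\|\Xi-\Xi_j\|_2\le C_n\epsilon_j^{2/3}$ for both values of $L$.

For probability laws $P,Q$ with relative entropy $\mathrm{Ent}(P|Q)$,
$$\Big|\int g\,d(P-Q)\Big|\le\mathrm{Ent}(P|Q)^{1/2}\big(\|g\|_{L^2(P)}+\|g\|_{L^2(Q)}\big).$$
This follows from Cauchy–Schwarz and the bound $\int(\sqrt{dP}-\sqrt{dQ})^2\le\mathrm{Ent}(P|Q)$.

Apply it to $\Xi_j-\Xi_{j-1}$, which is the same function of $V_{\epsilon_j}$ for both values of $L$. By Lemma 7,
$$|E_K\Xi-E_{2K}\Xi|\le C_n\epsilon_J^{2/3}+\frac{C_n}K\sum_{j=1}^J\epsilon_j^{2/3-3/5}\le\frac{C_n}K .$$

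In Case A, $M(0)=1$. In Case B, $M(0)\sim G_{\theta+n}$ is independent of $R^L$, by (F3). In both cases $E\Xi=E\chi(M(0))\,Ef(R^L)$. The factor $E\chi(M(0))$ does not depend on $L$ and is at least $P(G_\theta\ge1)>0$.

Hence $|Ef(R^K)-Ef(R^{2K})|\le C_n/K$. Kantorovich–Rubinstein duality gives (13), which completes the proof of Theorem 3. ∎
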